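\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Radially symmetric control of martingales via a running minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox and Robinson found the least expected running cost of a martingale with unit quadratic variation in a ball, when the cost depends only on the radius and may be infinite at the origin. We give a short proof of their theorem. The derivative of the value function is expressed through a running minimum. One application of the It\^o--Tanaka formula then writes the cost of any control as this value plus two non-negative terms, and an explicit feedback makes these terms small. Infinite costs follow by monotone convergence. The proof uses no viscosity solutions, no dynamic programming principle and no general theorem comparing weak and strong controls. It treats all dimensions $d\ge2$ and all growth rates together, including the planar case that was previously settled by the theory of Brownian filtrations.
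\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a control problem for multidimensional martingales that was solved by Cox and Robinson \cite{CR1}. They showed that, for a radially symmetric cost, it is optimal to alternate between radial and tangential motion, and they built the value function interval by interval from a sequence of switching radii. We observe that this construction computes a running minimum. Once the value function is written in that way, it can be verified directly, without reference to the switching radii. We obtain in this way the main theorem \cite[Theorem 5.12]{CR1}, together with the results on smooth fit and optimal controls in \cite[Proposition 4.9]{CR1}.

\subsection{Problem statement}
Let $D=B_R(0)\subset\RR^d$, with $d\ge2$. The aim is to minimise
\[
\EE\left[\int_0^\tau f(|X_t|)\D t\right]
\]
over continuous martingales $X$ with $X_0=x$ and $\langle X\rangle_t=t$, where $\tau$ is the exit time from $D$. The cost $f$ is continuous away from zero and monotone near zero, where it may blow up. Theorem \ref{thm:main} states that, in both the weak and the strong formulation, the value is
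\begin{equation}\label{eq:V}
V(x)=2\int_{|x|}^R h(r)\D r,\qquad\text{where}\qquad h(r)=\inf_{0<s\le r}\int_0^r f(y\vee s)\D y .
\end{equation}

\subsection{Related literature}
The proof in \cite{CR1} checks, region by region, that the candidate is a viscosity solution of a Hamilton--Jacobi--Bellman equation. It relies on dynamic programming and comparison principles proved in Robinson's thesis \cite{Rob}, and on a theorem of El Karoui and Tan \cite{ET} on weak and strong formulations. Infinite costs are handled by separate arguments for each growth regime. One case, the strong value at the origin for $d=2$ when $\int_0f(s)\D s=\infty$ and $\int_0sf(s)\D s<\infty$, is left to the sequel \cite{CR2}, which uses a theorem of \'Emery and Schachermayer \cite{ES} on Brownian filtrations. None of these results is used here.

Several of our ingredients do come from \cite{CR1}: the two types of motion, the parameter $\lambda$ that interpolates between them, and the truncation of the cost near the origin. Verification by the It\^o and It\^o--Tanaka formulae is carried out for two step costs in \cite[Section 3]{CR1}, and our argument extends that method to general costs. Tangential motion appeared earlier in the work of Fernholz, Karatzas and Ruf \cite{FKR} and of Larsson and Ruf \cite{LR}.

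\subsection{Optimal behaviour and smooth fit}
Formula \eqref{eq:V} can be guessed as follows. Write the radial derivative of the value function as $-2h$. Radial motion cannot improve on the value, which suggests $h'\le f$. Neither can tangential motion, which suggests $h(r)\le rf(r)$. As in Skorokhod's reflection lemma \cite[Chapter VI, Lemma 2.1]{RY}, the largest function obeying both constraints is given by a running minimum, and this is the function $h$ in \eqref{eq:V}. Tangential motion is optimal where $h(r)=rf(r)$, and radial motion is optimal elsewhere. Smooth fit at every switching radius, noted as a surprise in \cite{CR1}, holds because the running minimum of a continuous function is continuous.

\subsection{Behaviour at the origin}
When planar tangential motion is driven by one real Brownian motion, its equation has no strong solution from the origin \cite[Theorem 1.1]{CR2}. We drive it instead by the tangential projection of a planar Brownian motion, as in Stroock's representation of spherical Brownian motion \cite{St}. Solutions driven by the same noise then forget their initial angle, and a strong solution from the origin arises as an $L^2$ limit. Synchronisation of this kind, and its use in passing to such a limit, are well known for stochastic flows; see \cite{Bax,CGS}. We prove the one estimate that we need.

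\subsection{Outline of the paper}
Section \ref{sec:formulation} sets up the problem and Section \ref{sec:motion} constructs the controls. In Section \ref{sec:continuous} we identify $V$ with the candidate of \cite{CR1} and solve the problem for continuous costs. The main theorem follows in Section \ref{sec:infinite}.

\section{Problem formulation}\label{sec:formulation}

We write $f$ for the radial profile of the cost, which is called $\tilde f$ in \cite{CR1}. As there, the constant boundary cost is taken to be zero. The words increasing and decreasing are meant in the weak sense.

\begin{ass}\label{ass:cost}
The function $f:[0,R]\to[-\infty,\infty]$ is finite and continuous on $(0,R]$, and monotone on $(0,\eta]$ for some $\eta\in(0,R)$.
\end{ass}

The next condition is needed only when we speak of switching radii.

\begin{ass}\label{ass:switch}
The right derivative $f'_+$ exists on $(0,R)$ and has finitely many changes of sign.
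\end{ass}

These two conditions make up \cite[Assumption 5.1]{CR1}, given that $f$ is bounded near $R$, which the proofs in \cite{CR1} use implicitly. Costs that are unbounded near $R$ are covered in Remark \ref{rem:boundary}.

\subsection{Weak and strong formulations}
Let $U=\{\sigma\in\RR^{d\times d}:\operatorname{Tr}(\sigma\sigma^\top)=1\}$. A continuous $\RR^d$-valued local martingale $X$, on any filtered probability space, is \emph{admissible} if $\mathrm d\langle X^j,X^k\rangle_t=(\nu_t\nu_t^\top)_{jk}\D t$ for some progressive $U$-valued process $\nu$. Such an $X$ is a square-integrable martingale. Fix a $d$-dimensional Brownian motion $B$. We call $X$ \emph{strong} if $X=X_0+\int_0^\cdot\nu_t\D B_t$, with $\nu$ progressive for the augmented filtration of $B$. Set
\[
\tau=\inf\{t\ge0:|X_t|\ge R\},\qquad J_f(X)=\EE\left[\int_0^\tau f(|X_t|)\D t\right].
\]
For $x\in D$, the \emph{weak value} $v^W(x)$ is the infimum of $J_f(X)$ over admissible $X$ with $X_0=x$. The \emph{strong value} $v^S(x)$ is the infimum over those that are strong. These are the value functions of \cite{CR1}, and $v^W\le v^S$.

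\subsection{Preliminaries}
We use the following facts from \cite[Chapter VI, Section 1]{RY}. A continuous semimartingale $Y$ has local times $L^r_t\ge0$, right-continuous in $r$, that satisfy the occupation formula $\int_0^t\phi(Y)\D\langle Y\rangle=\int\phi(r)L^r_t\D r$. If $u\in C^1(\RR)$ and $u'$ has bounded variation, the It\^o--Tanaka formula gives
\[
u(Y_t)=u(Y_0)+\int_0^tu'(Y)\D Y+\frac12\int L^r_t\,u''(\mathrm dr).
\]

Let $X$ be admissible and put $\rho=|X|$. This is a continuous submartingale, and It\^o's formula gives
\begin{equation}\label{eq:square}
2\rho_t\D\rho_t+\mathrm d\langle\rho\rangle_t=\mathrm d(\rho_t^2)=2X_t\cdot\mathrm dX_t+\mathrm dt .
\end{equation}
Stopping at $\tau\wedge t$ and letting $t\to\infty$ shows that $\EE[\tau]\le R^2$. By the occupation formula, $\mathrm d\langle X^j\rangle$ does not charge $\{X^j=0\}$. Summing over $j$, we see that $X$ spends zero time at the origin. So the value $f(0)$ plays no role. Under Assumption \ref{ass:cost}, $f$ is bounded on one side on $(0,R]$, and hence $J_f(X)$ is well defined in $[-\infty,\infty]$.

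Likewise $\mathrm d\langle\rho\rangle$ does not charge $\{\rho=0\}$. Taking quadratic variations in \eqref{eq:square} therefore gives
\begin{equation}\label{eq:lambda}
\mathrm d\langle\rho\rangle_t=\lambda_t^2\D t,\qquad\text{where}\qquad\lambda_t=|\nu_t^\top X_t|/|X_t|\in[0,1].
\end{equation}

\section{Radial and tangential motion}\label{sec:motion}

We say that $X$ moves \emph{radially} when $\lambda=1$ and \emph{tangentially} when $\lambda=0$. In the second case $\mathrm d(\rho_t^2)=\mathrm dt$, by \eqref{eq:square}.

All the controls that we construct stay in a plane containing $0$ and $x$, which we identify with $\mathbb C$. Let $B^1,B^2$ be the coordinates of $B$ in this plane. For $z\in\mathbb C\setminus\{0\}$, let $\Pi(z)\in U$ be the orthogonal projection of $\RR^d$ onto the line $\RR z$, and set $\Pi(0)=\Pi(1)$. Consider the equation
\begin{equation}\label{eq:feedback}
\mathrm dX_t=\Pi\big(e^{\I\alpha(|X_t|)}X_t\big)\D B_t,\qquad X_0=x .
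\end{equation}
For $\alpha$ with values in $[0,\pi/2]$, a solution is admissible and has $\lambda_t=\cos\alpha(\rho_t)$.

\begin{lemma}\label{lem:feedback}
Let $\alpha:[0,\infty)\to[0,\pi/2]$ be Lipschitz and equal to $\pi/2$ on $[0,c]$, where $c>0$. Then \eqref{eq:feedback} has a strong solution for every $x$, including $x=0$. It satisfies $\rho_t^2=|x|^2+t$ until the first time that $\rho_t\ge c$, and $\rho_t\ge c$ from then on.
\end{lemma}

\begin{proof}
The coefficient is bounded, and Lipschitz outside any neighbourhood of the origin. While $\rho_t\le c$ we have $\mathrm d(\rho_t^2)=\mathrm dt$, so a solution started away from the origin never approaches it. This proves the lemma for $x\ne0$. For $x=0$ it suffices to treat $\alpha\equiv\pi/2$, since the first case lets us continue from time $c^2$.

For $n\ge1$, let $\theta^n$ vanish on $[0,1/n]$ and afterwards solve the Lipschitz equation
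\[
\mathrm d\theta_t=t^{-1/2}\big(\cos\theta_t\D B^2_t-\sin\theta_t\D B^1_t\big).
\]
Put $z^n=e^{\I\theta^n}$. Since $\mathrm d\langle\theta^n\rangle_t=\mathrm dt/t$, It\^o's formula gives $\mathrm d(\sqrt t\,z^n_t)=\I z^n_t\sqrt t\D\theta^n_t$; that is,
\begin{equation}\label{eq:zn}
\sqrt t\,z^n_t=n^{-1/2}+\int_{1/n}^t\Pi(\I z^n_s)\D B_s,\qquad t\ge1/n .
\end{equation}

Let $k>n$ and $S=\sin\frac12(\theta^k-\theta^n)$, so that $|z^k-z^n|=2|S|$. On $[1/n,\infty)$ we have $\mathrm d\langle\theta^k-\theta^n\rangle_t=4S_t^2\D t/t$, and so $S$ is a martingale plus the drift $-S_t^3\D t/(2t)$. By periodicity and pathwise uniqueness, $S$ stays at zero if it reaches zero on this interval, so it does not change sign there. Hence $y(t)=\EE|S_t|$ is decreasing on $[1/n,\infty)$, and Jensen's inequality gives
\[
1\ge y(1/n)-y(t)=\int_{1/n}^t\frac{\EE|S_s|^3}{2s}\D s\ge\frac12\,y(t)^3\log(nt).
\]
By bounded convergence, $(z^n)$ is Cauchy in $L^2(e^{-t}\mathrm dt\otimes\PP)$. Let $z$ be a progressive version of its limit with $|z|=1$, and put $X_t=\int_0^t\Pi(\I z_s)\D B_s$. By \eqref{eq:zn} and the It\^o isometry, $\sqrt t\,z^n_t\to X_t$ in $L^2$ for each $t>0$. Thus $X_t=\sqrt t\,z_t$ for almost every $(t,\omega)$. So $X$ solves \eqref{eq:feedback}, and $|X_t|^2=t$ for all $t$ by continuity.
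\end{proof}

\section{Explicit solution}\label{sec:continuous}

\subsection{Construction of the value function}
Suppose that $f$ satisfies Assumption \ref{ass:cost}, or is finite and continuous on $[0,R]$.

\begin{defn}[Candidate value function]
Define $h$ on $(0,R]$ and $V$ on $D$ by \eqref{eq:V}.
\end{defn}

Let $F$ be a primitive of $f$ on $(0,R]$. Since $\int_0^rf(y\vee s)\D y=sf(s)+F(r)-F(s)$, we have
\begin{equation}\label{eq:min}
h=F+m,\qquad\text{where}\qquad m(r)=\inf_{0<s\le r}q(s),\qquad q(s)=sf(s)-F(s).
\end{equation}
From the definition we also have
\begin{equation}\label{eq:bounds}
r\inf_{(0,r]}f\le h(r)\le rf(r).
\end{equation}
In particular $h$ is bounded on one side, so $V$ is well defined in $[-\infty,\infty]$.

\begin{lemma}\label{lem:finite}
Let Assumption \ref{ass:cost} hold.
\begin{enumerate}
\item[(a)] Let $f$ be increasing on $(0,\eta]$. Then $V$ is finite if $\int_0^\eta f(s)\D s>-\infty$, and $V\equiv-\infty$ otherwise.
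\item[(b)] Let $f$ be decreasing on $(0,\eta]$. Then $V$ is finite on $D\setminus\{0\}$. The value $V(0)$ is finite if $\int_0^\eta sf(s)\D s<\infty$, and is $+\infty$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f$ is integrable, then $sf(s)\to0$ as $s\to0$, by monotonicity. So $F$ and $q$ extend continuously to $[0,R]$, and $h$ is bounded. Otherwise $sf(s)+\int_s^rf\to-\infty$ as $s\to0$, and $h\equiv-\infty$.

(b) By \eqref{eq:bounds}, $h(r)=rf(r)$ on $(0,\eta]$ and $h$ is bounded on $[\eta,R]$.
\end{proof}

\subsection{Switching points}
We now check that $V$ is the function found in \cite{CR1}. Let Assumptions \ref{ass:cost} and \ref{ass:switch} hold. The switching radii of \cite{CR1} start from $s_0=0$ if $f$ is increasing near zero, and from $r_0=0$ if it is decreasing. They continue by
\begin{align*}
s_j&=\inf\{r>r_j:f'_+(r)>0\},\\
r_{j+1}&=\inf\Big\{r>s_j:s_jf(s_j)+\int_{s_j}^rf(y)\D y>rf(r)\Big\},
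\end{align*}
with $\inf\emptyset=R$ and $0\cdot f(0)=0$. Apart from the endpoints $0$ and $R$, the derivative $f'_+$ takes positive values just to the right of each $s_j$ and negative values just to the right of each $r_j$. The list therefore reaches $R$ in finitely many steps. The candidate of \cite[Algorithms 1 and 2, Definition 4.6]{CR1} is the continuous radial function that vanishes at $R$ and has radial derivative $-2\hat h$, where
\[
\hat h(r)=
\begin{cases}
rf(r),&r\in(r_j,s_j],\\
s_jf(s_j)+\int_{s_j}^rf(y)\D y,&r\in(s_j,r_{j+1}].
\end{cases}
\]
When $\int_0^\eta f=-\infty$, we have $r_1=R$ and this candidate is $-\infty$.

\begin{lemma}\label{lem:same}
We have $\hat h=h$. More precisely, $m=q$ on $(r_j,s_j]$ and $m$ is constant on $(s_j,r_{j+1}]$.
\end{lemma}

\begin{proof}
If $\int_0^\eta f=-\infty$, then $\hat h=h\equiv-\infty$. Otherwise $q$ is continuous, up to the origin in the case $s_0=0$, and $r_{j+1}=\inf\{r>s_j:q(r)<q(s_j)\}$. So if $m(s_j)=q(s_j)$, then $m=q(s_j)$ on $[s_j,r_{j+1}]$, and $m(r_{j+1})=q(r_{j+1})$ unless $r_{j+1}=R$. Next, $q'_+(r)=rf'_+(r)\le0$ on $(r_j,s_j)$, so $q$ is decreasing there. So if $m(r_j)=q(r_j)$, or if $r_j=0$, then $m=q$ on $(r_j,s_j]$. The claim on $m$ follows by induction, and adding $F$ gives $\hat h=h$.
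\end{proof}

Let $T$ be the union of the intervals $[r_j,s_j]$ with $r_j<R$. We call an admissible $X$ a \emph{switching martingale} if, almost surely, $\lambda_t=\ind{\rho_t\notin T}$ for almost every $t<\tau$. This is the strategy of \cite{CR1}: tangential motion on $T$ and radial motion elsewhere.

\subsection{Proof of optimality}
In this subsection $f$ is finite and continuous on $[0,R]$.

\begin{prop}\label{prop:continuous}
We have $v^S=v^W=V$, and $V\in C^1(D)$. If Assumptions \ref{ass:cost} and \ref{ass:switch} also hold, then switching martingales exist from every $x\in D$, and each of them is optimal.
\end{prop}

The proof rests on an identity involving the slack in the constraints $h(r)\le rf(r)$ and $h'\le f$. Here $q$ and $m$ are continuous on $[0,R]$, and we define
\[
\gamma(r)=f(r)-\frac{h(r)}r=\frac{q(r)-m(r)}r,\qquad\gamma(0)=0,\qquad\mu=-\mathrm dm .
\]
By \eqref{eq:bounds}, $\gamma$ is non-negative and continuous on $[0,R]$. The running minimum $m$ is decreasing, and is locally constant where $q>m$. Hence $\mu$ is a finite non-negative measure without atoms, carried by $\{\gamma=0\}$.

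\begin{lemma}\label{lem:identity}
Let $X$ be admissible with $X_0=x$, and let $L^r$ be the local times of $\rho=|X|$. Then
\begin{equation}\label{eq:identity}
J_f(X)=V(x)+\EE\left[\int_0^\tau(1-\lambda_t^2)\gamma(\rho_t)\D t\right]+\EE\left[\int L^r_\tau\,\mu(\mathrm dr)\right].
\end{equation}
The last term vanishes if $X$ moves tangentially whenever $\rho$ lies in some open set $O$ that carries $\mu$.
\end{lemma}

\begin{proof}
Let $u(r)=2\int_r^Rh$ on $[0,R]$, continued affinely to a $C^1$ function on $\RR$. On $[0,R]$ we have $u'(r)=-2r(f-\gamma)(r)$ and, by \eqref{eq:min}, $\frac12u''=-f\D r+\mu$. Also $u(\rho_0)=V(x)$ and $u(\rho_\tau)=0$. The It\^o--Tanaka and occupation formulae, with \eqref{eq:lambda}, give
\[
0=V(x)-\int_0^\tau(f-\gamma)(\rho_t)\,2\rho_t\D\rho_t-\int_0^\tau f(\rho_t)\lambda_t^2\D t+\int L^r_\tau\,\mu(\mathrm dr).
\]
By \eqref{eq:square}, $2\rho_t\D\rho_t=2X_t\cdot\mathrm dX_t+(1-\lambda_t^2)\D t$. The resulting stochastic integral has mean zero, since its integrand is bounded and $\EE[\tau]<\infty$. Taking expectations gives \eqref{eq:identity}.

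For the last statement, the occupation formula gives $\int_OL^r_\tau\D r=0$. By right-continuity, $L^r_\tau=0$ for every $r\in O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:continuous}]
Since $h$ is continuous and $h(0+)=0$, we have $V\in C^1(D)$.

\emph{Step 1: Lower bound.} Both expectations on the right of \eqref{eq:identity} are non-negative, so $v^W\ge V$.

\emph{Step 2: Upper bound.} Fix $\delta>0$. The sets $\{\gamma\le\delta\}$ and $\{\gamma\ge2\delta\}$ are compact and disjoint. Choose a Lipschitz function $\alpha:[0,\infty)\to[0,\pi/2]$ that equals $\pi/2$ on the first and $0$ on the second. As $\gamma(0)=0$, Lemma \ref{lem:feedback} provides a strong solution $X$ of \eqref{eq:feedback}. It satisfies $(1-\lambda_t^2)\gamma(\rho_t)\le2\delta$. It also moves tangentially on the open set $\{r\in(0,R):\gamma(r)<\delta\}$, which carries $\mu$. By Lemma \ref{lem:identity},
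\begin{equation}\label{eq:near}
J_f(X)\le V(x)+2\delta R^2 .
\end{equation}
Hence $v^S\le V\le v^W\le v^S$.

\emph{Step 3: Switching martingales.} By Lemma \ref{lem:same}, $\gamma=0$ on $T$ and $\mu$ is carried by the open set $\bigcup_j(r_j,s_j)$. So Lemma \ref{lem:identity} gives $J_f(X)=V(x)$ for every switching martingale.

To construct one, we cross the finitely many intervals in turn, stopping each piece when $\rho$ reaches the right endpoint. On $[r_j,s_j)$ we use Lemma \ref{lem:feedback} with $\alpha\equiv\pi/2$. On $[s_0,r_1)$ with $s_0=0$, we use a Brownian motion on a line through $0$ and $x$. On $[s_j,r_{j+1})$ with $s=s_j>0$, we use sticky reflecting Brownian motion, as anticipated in \cite{CR1}. Namely, the equation
\[
\mathrm d\rho_t=\ind{\rho_t>s}\D W_t+\frac1{2s}\ind{\rho_t=s}\D t,\qquad\rho_t\ge s,
\]
with $W$ a real Brownian motion, has a weak solution from every point of $[s,\infty)$; see \cite{EP}. Let $\mathrm d\theta_t=s^{-1}\ind{\rho_t=s}\D W_t$ and $X=\rho e^{\I\theta}$. It\^o's formula gives
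\[
\mathrm dX_t=e^{\I\theta_t}\big(\ind{\rho_t>s}+\I\,\ind{\rho_t=s}\big)\D W_t ,
\]
so $X$ is admissible and $\lambda_t=\ind{\rho_t>s}$, as required.
\end{proof}

\section{Infinite cost at the origin}\label{sec:infinite}

We can now prove the main theorem. By Lemma \ref{lem:same}, it contains \cite[Theorem 5.12]{CR1} and the remaining planar case from \cite{CR2}. Only Steps 1 and 2 above are needed.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let Assumption \ref{ass:cost} hold. Then
\[
v^S(x)=v^W(x)=V(x)\qquad\text{for every }x\in D .
\]
This value is finite except in the following two cases.
\begin{enumerate}
\item[(a)] If $f$ is increasing on $(0,\eta]$ and $\int_0^\eta f(s)\D s=-\infty$, it is $-\infty$ everywhere.
\item[(b)] If $f$ is decreasing on $(0,\eta]$ and $\int_0^\eta sf(s)\D s=\infty$, it is $+\infty$ at the origin and finite elsewhere.
\end{enumerate}
\end{thm}

\begin{proof}
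The statements on finiteness are Lemma \ref{lem:finite}. For $\eps\in(0,\eta]$, let $f_\eps(r)=f(r\vee\eps)$. This is a continuous cost on $[0,R]$, and we write $h_\eps$, $V_\eps$ and $\gamma_\eps$ for the associated functions. As $\eps\downarrow0$, $f_\eps$ converges monotonically to $f$ on $(0,R]$. The map $f\mapsto h$ preserves order, and
\[
h_\eps(r)=\inf_{\eps\le s\le r}\int_0^rf(y\vee s)\D y\qquad\text{for }\eps\le r,
\]
so $h_\eps$ converges monotonically to $h$. The functions $f_\eta$ and $h_\eta$ are bounded. Monotone convergence therefore gives $V_\eps\to V$, and $J_{f_\eps}(X)\to J_f(X)$ for every admissible $X$ started from $x$. Since $J_{f_\eps}(X)\ge V_\eps(x)$, we obtain $v^W\ge V$.

For the upper bound, let $X$ be the strong control of Step 2 for the cost $f_\eps$. Since $\gamma_\eps=0$ on $[0,\eps]$, we may take $c=\eps$ in Lemma \ref{lem:feedback}. So $\rho_t=\sqrt{|x|^2+t}$ whenever $\rho_t<\eps$, and
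\[
J_f(X)-J_{f_\eps}(X)=2\int_{|x|\wedge\eps}^\eps s\big(f(s)-f(\eps)\big)\D s=:e_\eps .
\]
Letting $\delta\to0$ in \eqref{eq:near} gives $v^S(x)\le V_\eps(x)+e_\eps$.

We may assume that $V(x)<\infty$, and it remains to see that $\limsup_{\eps\to0}e_\eps\le0$. This is clear if $x\ne0$, or if $f$ is increasing on $(0,\eta]$. Otherwise $\int_0^\eta sf(s)\D s<\infty$ by Lemma \ref{lem:finite}, and $e_\eps\le2\int_0^\eps s(f(s)-f(\eta))\D s\to0$. Hence $v^S\le V\le v^W\le v^S$.
\end{proof}

\begin{remark}\label{rem:boundary}
The formula for the value does not require $f$ to be bounded near $R$. Suppose that $f$ is continuous only on $(0,R)$, and choose $|x|<R_1<R_2<\cdots$ with $R_n\to R$. Read $J_f(X)$ and $V(x)$ as the lower limits of the same quantities for the balls $B_{R_n}(0)$. This gives the usual expectation and integral whenever they are defined. Since $h$ does not depend on $R$, Theorem \ref{thm:main} gives $J_f(X)\ge V(x)$. Conversely, at stage $n$ run a $2^{-n}\delta$-optimal feedback for $B_{R_n}(0)$ until it leaves that ball. The values of the stages add up, and the total cost is at most $V(x)+\delta$. (If $h\equiv-\infty$, make each stage cost at most $-1$.) The statements on finiteness do need a condition at $R$: if $f$ is decreasing near zero and equals $(R-r)^{-2}$ near $R$, then $V\equiv+\infty$.
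\end{remark}

\begin{remark}
Every control used in the proof of Theorem \ref{thm:main} has the form $\nu_t=\sigma(X_t)$, with $X$ a strong solution of \eqref{eq:feedback}. Restricting to such controls therefore does not change the value, even at the origin. This bears on the question about feedback controls raised in \cite{Rob,CR2}. Our construction uses two coordinates of $B$, and we make no claim about feedback controls driven by a single real Brownian motion.
\end{remark}

\end{document}
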